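\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\title{\textbf{Vorticity transition layers at finite smoothness:\\ the optimal expansion and its converse}}
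\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations in two and three dimensions with viscosity $\nu$, starting from a vorticity which is $C^{s,r}$ on each side of a $C^{s+1,r}$ interface. For every integer $s\ge0$ and every $0<r<1$ we prove that the vorticity has an internal layer expansion of order $s$ in powers of $\sqrt{\nu t}$, with a uniform remainder $O((\nu t)^{(s+r)/2})$, on any compact time interval on which the Euler solution remains such a patch. The leading profile is an explicit error function. Conversely, a better remainder at one positive time forces the patch to be smoother.
\end{abstract}

\section{Introduction and overview of the results}

We study the system
\begin{equation}\label{NS}
\partial_tv^\nu+v^\nu\cdot\nabla v^\nu+\nabla p^\nu=\nu\Delta v^\nu,\qquad \dive v^\nu=0,\qquad v^\nu|_{t=0}=v_0,
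\end{equation}
on $\R^d$, $d=2$ or $3$, and its vorticity $\omega^\nu=\curl v^\nu$. We fix an integer $s\ge0$ and $r\in(0,1)$. We set $\sigma=s+r$ and write $C^\sigma$ for the H\"older space $C^{s,r}$.

\begin{defi}[Vortex patches of class $\sigma$]
Let $\phi_0\in C^{\sigma+1}(\R^d)$ be equal to $-1$ outside a ball, with $\nabla\phi_0\neq0$ on $\Gamma_0=\{\phi_0=0\}$. A patch of class $\sigma$ is a compactly supported vorticity $\omega_0$, divergence free if $d=3$, which is $C^\sigma$ up to the boundary on each of the sets $\{\pm\phi_0>0\}$. The velocity $v_0$ is given by the Biot--Savart law.
\end{defi}

We do not require $v_0\in L^2$, so the characteristic function of a plane domain is allowed. Our aim is to determine how accurately $\omega^\nu$ can be expanded in terms of $\sigma$.

\subsection{The inviscid case}

The following statement is due to Chemin, Bertozzi and Constantin, Gamblin and Saint Raymond, Depauw, Huang and others \cite{Ch,BC,GSR,De,Hu}. See \cite[Theorem 1.1 and Section 3]{S1} for this form and for further references.

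\begin{theo}\label{euler}
There is $T>0$, arbitrary if $d=2$, such that \eqref{NS} with $\nu=0$ has a unique solution $v\in L^\infty(0,T;\mathrm{Lip})$ with the following properties. Let $\mathcal X$ be its flow, $\Gamma_t=\mathcal X(t,\Gamma_0)$ and $\cO_\pm(t)=\mathcal X(t,\{\pm\phi_0>0\})$. Then $\Gamma_t$ is of class $C^{\sigma+1}$ and $v(t)\in C^{\sigma+1}(\cO_\pm(t))$, uniformly for $t\in[0,T]$.
\end{theo}

From now on $T$ is \emph{any} time for which these conclusions hold. We denote by $p$ the Euler pressure and by $\omega_\pm$ the traces of $\omega^0=\curl v$ on $\Gamma_t$. We set $D=\partial_t+v\cdot\nabla$, and we let $\phi^0$ solve $D\phi^0=0$, $\phi^0|_{t=0}=\phi_0$. On $\Gamma_t$ we put $n=\nabla\phi^0$ and
\begin{equation}\label{defa}
a(t,\mathcal X(t,y))=\frac1t\int_0^t|n(\tau,\mathcal X(\tau,y))|^2\,d\tau .
\end{equation}

\subsection{The viscous case}

Viscosity spreads the jump of $\omega^0$ over a layer of width $\sqrt{\nu t}$. This layer was described by Sueur \cite{S1,S2}. He constructed the first profile for all $s$ and $r$. For $s=\infty$ he obtained a complete expansion in powers of $\sqrt{\nu t}$ with a remainder estimate \cite[Theorem 1.5]{S1}. The closing remark of \cite{S1} asks how little smoothness is needed to justify a short expansion. Later, Liao, Sueur and Zhang \cite{LSZ} justified multi-scale expansions for families of viscous solutions converging to a piecewise smooth patch.

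At finite smoothness, the results that we know of do not resolve the layer. They give rates for the velocity in $L^2$ \cite{CW,AD,Ma}, bounds which are uniform in $\nu$ \cite{Da1,Da2,Hm}, or convergence of the vorticity in $L^p$ for $p<\infty$ \cite{CDE}.

We answer Sueur's question for all $s$ and $r$. A \emph{profile of class $\beta$} is a function
\[
U(t,x,X)=\underline U(t,x)+\tilde U(t,x,X),\qquad x\in\overline{\cO_\pm(t)},\quad \pm X\ge0,
\]
such that $\underline U$ and all the functions $X^N\partial_X^l\tilde U$ are bounded in $C^\beta(\cO_\pm(t))$, uniformly in $t$ and $X$. We set
\[
G(X)=\frac1{\sqrt{4\pi}}\int_{-\infty}^Xe^{-Y^2/4}\,dY .
\]

\begin{theo}\label{main}
Let $\omega_0$ be a patch of class $\sigma=s+r$. There are constants $\delta_0,C>0$, profiles $\Omega^j$ of class $\sigma-j$ and profiles $V^j$ of class $\sigma+1-j$, all independent of $\nu$, with the following properties. For every $\nu>0$ the solution of \eqref{NS} exists and is smooth for $0<t\le\min(T,\delta_0^2/\nu)$, and for these times
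\begin{align}
\Big\|\omega^\nu-\sum_{j=0}^s(\nu t)^{j/2}\,\Omega^j\Big(t,x,\frac{\phi^0}{\sqrt{\nu t}}\Big)\Big\|_{L^\infty(\R^d)}&\le C(\nu t)^{\sigma/2},\label{expw}\\
\Big\|v^\nu-v-\sum_{j=1}^{s+1}(\nu t)^{j/2}\,V^j\Big(t,x,\frac{\phi^0}{\sqrt{\nu t}}\Big)\Big\|_{L^\infty(\R^d)}&\le C(\nu t)^{(\sigma+1)/2}.\label{expv}
\end{align}
Moreover $\underline\Omega^0=\omega^0$, and for $x\in\Gamma_t$
\begin{equation}\label{erf}
\Omega^0(t,x,X)=\omega_-+(\omega_+-\omega_-)\,G\big(X/\sqrt a\big).
\end{equation}
\end{theo}

Thus no derivative is lost: each derivative of the datum gives one power of $\sqrt{\nu t}$. If the profiles and the phase are mollified at scale $\sqrt{\nu t}$, all derivatives of the remainders are controlled too, each at the cost of a factor $(\nu t)^{-1/2}$ (Proposition \ref{stab}). Already for $C^{1,r}$ patches we obtain a closed formula.

\begin{cor}\label{closed}
For $x\notin\Gamma_t$ let $y$ be a nearest point of $\Gamma_t$, let $h=\pm|x-y|$ on $\cO_\pm(t)$, and let $\ell=(\sqrt a/|n|)(t,y)$. Then, uniformly in $x$,
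\[
\omega^\nu(t,x)=\omega^0(t,x)+(\omega_+-\omega_-)(t,y)\Big(G\Big(\frac{h}{\ell\sqrt{\nu t}}\Big)-\mathbf 1_{h>0}\Big)+O\big((\nu t)^{\min(\sigma,1)/2}\big).
\]
\end{cor}

Our second theorem shows that the exponent in \eqref{expw} is optimal. Fix $t\in(0,T]$ and a non-integer $\sigma'>0$. We say that $\omega^\nu(t)$ has an \emph{expansion of order $\sigma'$} on a set if, for some functions $c_j$,
\[
\omega^\nu(t,x)=\sum_{0\le j<\sigma'}(\nu t)^{j/2}c_j(x)+O(\nu^{\sigma'/2})\qquad(\nu\to0)
\]
uniformly on this set. By \eqref{expw} there is an expansion of order $\sigma$ on $\Gamma_t$ and on compact subsets of $\cO_\pm(t)$.

\begin{theo}\label{converse}
Let $\omega_0$ be a patch of class $\sigma$, let $t\in(0,T]$, and let $\sigma'>\sigma$ be a non-integer.
\begin{enumerate}[1.]
\item If $\omega^\nu(t)$ has an expansion of order $\sigma'$ on a ball contained in $\cO_\pm(t)$, then $\omega^0(t)$ is locally $C^\gamma$ in this ball for all $\gamma<\sigma'$.
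\item Let $x_0\in\Gamma_t$ be a point where $\omega_+\ne\omega_-$, and near which $\omega^0(t)$ is $C^{\sigma'}$ on each side. If $\omega^\nu(t)$ has an expansion of order $\sigma'$ on a neighbourhood of $x_0$ in $\Gamma_t$, then $\Gamma_t$ is $C^{\gamma+1}$ near $x_0$ for all $\gamma<\sigma'$.
\end{enumerate}
\end{theo}

For instance, let $d=2$ and $\omega_0=\mathbf 1_{\{\phi_0>0\}}$. Theorem \ref{euler} also applies backwards in time. Hence, at \emph{each} $t>0$, the supremum of the orders of expansion on $\Gamma_t$ is exactly $\sup\{\gamma:\Gamma_0\in C^{\gamma+1}\}$. Our constants depend on $T$, and we claim nothing for times which tend to infinity as $\nu\to0$.

The two-scale ansatz, and the successive determination of regular parts and layer parts, come from \cite{S1}. Three further ingredients allow us to work at finite smoothness. First, we mollify the profiles at the scale of the layer, and we organize them into algebras of truncated expansions (Section \ref{sec3}). Second, we drop the divergence constraint, as in the impulse formulation of the equations \cite{Os}, so that no transmission condition has to be imposed (Section \ref{sec4}). Third, we measure errors in a H\"older space of small negative index, on which $\nabla v$ is a multiplier. This avoids any loss from the pressure, even a logarithmic one (Section \ref{sec5}). The change of time \eqref{defa} is familiar from lamellar models of mixing \cite{Ra}. The proof of Theorem \ref{converse}, in Section \ref{sec6}, combines Richardson extrapolation with the usual argument for inverse theorems in approximation theory.

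\section{Compendium on H\"older spaces}\label{sec2}

\subsection{Conventions and the phase}

The exponent $\beta$ always belongs to $r+\mathbb Z$. For $\beta>0$ and a measurable function $F(t,x)$, we write $F\in C^\beta$ if $F(t,\cdot)$ is bounded in $C^\beta(\R^d)$, and $F\in C^\beta_\pw$ if it is bounded in $C^\beta(\cO_\pm(t))$. All bounds are uniform in $t\in(0,T]$. Identities involving $\partial_t$ hold for almost every $t$. \emph{Compact support} means support in $x$ in a ball independent of all the parameters.

For vector fields and matrices we set
\[
(\nabla m)_{ij}=\partial_jm_i,\qquad\Lambda(m)=\nabla m-(\nabla m)^T,\qquad(\dive B)_i=\partial_jB_{ij}.
\]
We write $\Delta^{-1}$ for the Newton potential, $Q=\nabla\Delta^{-1}\dive$, $P=I-Q$ and $\jb X=1+|X|$. We use two known facts.

\begin{enumerate}[(F1)]
\item There are linear operators $E_\pm$, bounded from $C^\beta_\pw$ to $C^\beta$ for all $\beta>0$, with $E_\pm F=F$ on $\cO_\pm(t)$ and outside a fixed ball. One obtains them from Rychkov's extension operator \cite{Ry} by a partition of unity in $(t,x)$.
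\item If $F\in C^\beta_\pw$ has compact support and $0<\beta\le\sigma$, then $\nabla\Delta^{-1}F$ is continuous in $x$ and belongs to $C^{\beta+1}_\pw$. The bound depends on the interface only through its $C^{\sigma+1}$ bounds. This is Miranda's theorem \cite{Mi}; see \cite[Theorem A.5]{LdC} and \cite[Section 3.10]{S1}.
\end{enumerate}

Let $b_\pm=E_\pm v$ and $D_\pm=\partial_t+b_\pm\cdot\nabla$. The flow of $b_\pm$ is a $C^{\sigma+1}$ diffeomorphism, which agrees with $\mathcal X$ on the corresponding closed side. Our phase $\phi\in C^{\sigma+1}$ is defined by $D_+\phi=0$, $\phi|_{t=0}=\phi_0$. It equals $\phi^0$ on $\cO_+(t)$. We extend $n$ by $n=\nabla\phi$, and we set
\[
\lambda=|n|^2+\phi^2,\qquad\varrho(t,x)=\min(1,\operatorname{dist}(x,\Gamma_t)).
\]
Then $\lambda\ge c>0$, and $|\phi|$ is comparable to $\varrho$.

\begin{lem}\label{div}
If $F\in C^\beta$ vanishes on $\Gamma_t$ and $1<\beta\le\sigma+1$, then $F/\phi\in C^{\beta-1}$. If $F\in C^{\sigma+2}$ vanishes on $\Gamma_t$ together with its gradient, then $F/\phi^2\in C^\sigma$.
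\end{lem}
\begin{proof}
Use local $C^{\sigma+1}$ coordinates $(y,z)$ with $z=\phi$. In the first case $F/z=\int_0^1\partial_zF(y,\tau z)\,d\tau$. In the second case the first one, applied to $\nabla F$, gives $\partial_zF=zh$ with $h\in C^\sigma$. Then $F/z^2=\int_0^1\tau h(y,\tau z)\,d\tau$.
\end{proof}

\subsection{Multipliers}

Fix $0<\kappa<\min(r,1-r)$. Let $\Delta_j$, $j\ge-1$, be the dyadic blocks, and let $\|f\|_{-\kappa}=\sup_j2^{-j\kappa}\|\Delta_jf\|_\infty$. This is the norm of $B^{-\kappa}_{\infty,\infty}$, which is the dual of $W^{\kappa,1}=B^\kappa_{1,1}$ (see \cite{BCD} for these spaces). For $0<\delta\le1$ and integers $0\le i<l$, summing separately over $2^j\le1/\delta$ and $2^j>1/\delta$ gives
\begin{equation}\label{interp}
\delta^i\|\nabla^if\|_\infty\lesssim\delta^{-\kappa}\|f\|_{-\kappa}+\delta^l\sup_{j\ge0}2^{jl}\|\Delta_jf\|_\infty .
\end{equation}
The next lemma is a variant of the classical fact that the characteristic function of a Lipschitz domain is a multiplier \cite{FJ}.

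\begin{lem}\label{mult}
If $|f|\le\varrho^{-\kappa}$, then $\|f\|_{-\kappa}\lesssim1$. If $|g|\lesssim1$ and $|g(x)-g(y)|\lesssim(|x-y|/\varrho(x))^r$ for $|x-y|\le\varrho(x)/2$, then $\|gf\|_{-\kappa}\lesssim\|f\|_{-\kappa}$ for all bounded $f$.
\end{lem}
\begin{proof}
The mean of $\varrho^{-\kappa}$ over any ball of radius $h\le1$ is $O(h^{-\kappa})$. This gives the first claim. By duality it implies $\int|\psi|\varrho^{-\kappa}\lesssim\||\psi|\|_{W^{\kappa,1}}\le\|\psi\|_{W^{\kappa,1}}$. Since $\kappa<r$,
\[
\int\frac{|g(x)-g(y)|}{|x-y|^{d+\kappa}}\,dy\lesssim\varrho(x)^{-\kappa}.
\]
Hence $\|g\psi\|_{W^{\kappa,1}}\lesssim\|\psi\|_{W^{\kappa,1}}$, and the second claim follows by duality.
\end{proof}

\subsection{Mollification and negligible families}

A \emph{family} is a function of $(t,\delta,x)$, smooth in $x$, where $0<t\le T$ and $0<\delta\le\delta_0$, with $\delta_0$ small. The viscosity is $\nu=\delta^2/t$. The derivative $\partial_t$ is taken at fixed $\nu$, so that $t\partial_t\delta=\delta/2$.

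Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_\delta$ be the Fourier multiplier $\chi(\delta\xi)$. Multiply its kernel by a fixed radial cut-off, supported in the unit ball and equal to $1$ near $0$, and normalize the integral to $1$. We call $J$ the convolution in $x$ with the resulting kernel. It enlarges supports by at most $1$. By the mean value property, $JF(x)=F(x)$ when $F$ is harmonic within distance $1$ of $x$.

The kernels of $J-S_\delta$ and of $\delta\partial_\delta(J-S_\delta)$ are $O(\delta^\infty)$ in the Schwartz space. So we may replace $J$ by $S_\delta$ in estimates, and we do so without further comment. In particular $JF-F=O(\delta^\beta)$ for $F\in C^\beta$.

The fast variable is $Z=J\phi/\delta$. We have $|\partial^\alpha Z|\lesssim\delta^{-|\alpha|}$ for $\alpha\neq0$, and $\jb Z$ is comparable to $\jb{\varrho/\delta}$. We call a family \emph{band-limited} if its spectrum lies in a ball of radius $O(1/\delta)$. Since $Z$ is $O(1/\delta)$-Lipschitz, Bernstein's inequality holds with weights: a band-limited family with $|f|\lesssim\delta^\beta\jb Z^N$ satisfies $|\partial^\alpha f|\lesssim\delta^{\beta-|\alpha|}\jb Z^N$.

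\begin{defi}
A family $f$ belongs to $\cN^\beta$ if $\|f\|_{-\kappa}\lesssim\delta^{\beta+\kappa}$ and $\|\partial^\alpha f\|_\infty\lesssim\delta^{\beta-|\alpha|}$ for all $\alpha$.
\end{defi}

\begin{lem}\label{negl}
\begin{enumerate}[(a)]
\item We have $\delta\nabla\cN^\beta\subset\cN^\beta$. The operators $P$ and $Q$ map compactly supported elements of $\cN^\beta$ into $\cN^\beta$.
\item If $|\partial^\alpha f|\lesssim\delta^{\beta+\kappa-|\alpha|}$ for all $\alpha$, or if $|\partial^\alpha f|\lesssim\delta^{\beta-|\alpha|}\jb Z^{-1}$ for all $\alpha$, then $f\in\cN^\beta$.
\item If $F,F'\in C^\beta$, then $JF\,JF'-J(FF')\in\cN^\beta$. If $F\in C^r$, then $\delta\nabla JF\in\cN^r$.
\item If $F$ and $tD_\pm F$ belong to $C^\beta$, with $0<\beta\le\sigma+1$, then
\[
t(\partial_t+Jb_\pm\cdot\nabla)JF-J(tD_\pm F)\in\cN^\beta .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first claim follows from $\|\nabla f\|_{-\kappa}\lesssim\|f\|_{C^{1-\kappa}}$ and interpolation. For the second, $\|\Delta_jQf\|_\infty\lesssim\|\Delta_jf\|_\infty$ when $j\ge0$. Also $\|\Delta_{-1}Qf\|_\infty\lesssim\|\Delta_{-1}f\|_{L^2}\lesssim\|f\|_{-\kappa}$, by compactness of the support. We conclude by \eqref{interp}.

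(b) Use $\|f\|_{-\kappa}\lesssim\|f\|_\infty$ in the first case. In the second, use $\jb Z^{-1}\lesssim\delta^\kappa\varrho^{-\kappa}$ and Lemma \ref{mult}.

The expressions in (c) and (d) are band-limited, so we only have to estimate them in $L^\infty$ and in $\|\cdot\|_{-\kappa}$. Note that $\|f\|_{-\kappa}\lesssim\delta^\kappa\|f\|_\infty$ if the spectrum of $f$ lies in $\{|\xi|\gtrsim1/\delta\}$.

(c) Write the first expression as $(JF-F)JF'+F(JF'-F')+(1-J)(FF')$, and use that $F$ and $JF'$ are multipliers. For the second, $\|JF\|_{C^{1-\kappa}}\lesssim\delta^{r+\kappa-1}$ and $\|\nabla JF\|_\infty\lesssim\delta^{r-1}$.

(d) With $b=b_\pm$, the expression equals $\frac12\delta\partial_\delta JF+t\,c(b,F)$, where
\[
c(b,F)=Jb\cdot\nabla JF-J(b\cdot\nabla F).
\]
The first term is $O(\delta^\beta)$, with spectrum in $\{|\xi|\ge1/\delta\}$. For the second, let $b'=S_{16\delta}b$, $b''=b-b'$, $F'=S_{4\delta}F$ and $F''=F-F'$. Then $c(b',F')=0$. The term $c(b',F'')=[b'\cdot\nabla,J]F''$ has spectrum in $\{|\xi|\ge1/(8\delta)\}$. An integration by parts in the kernel bounds it by $C\|\nabla b'\|_\infty\|F''\|_\infty\lesssim\delta^\beta$.

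It remains to treat $c(b'',F)$. We have
\[
\|b''\|_\infty+\delta\|\nabla b''\|_\infty+\delta^{-\kappa}\|b''\|_{-\kappa}\lesssim\delta^{\sigma+1}.
\]
If $\beta>1$, then $\nabla F$ and $\nabla JF$ are bounded in $C^r$, hence multipliers, and $c(b'',F)\in\cN^{\sigma+1}$. If $\beta=r$, write $b''\cdot\nabla F''=\dive(b''F'')-F''\dive b''$. This gives $c(b'',F)=O(\delta^{\sigma+r})$, which is enough because $\sigma>\kappa$.
\end{proof}

\section{Two-scale families}\label{sec3}

\subsection{Definitions}

Fix a smooth function $\theta(X)$, equal to $0$ for $X\le-1$ and to $1$ for $X\ge1$. For $\beta>0$, let $\cS^\beta$ be the space of functions $L(t,x,X)$ such that every $X^N\partial_X^lL$ is bounded in $C^\beta$, uniformly in $X\in\R$. Let $\cP^\beta$ be the algebra of functions
\[
F=\theta F_++(1-\theta)F_-+\tilde F,\qquad F_\pm\in C^\beta,\quad\tilde F\in\cS^\beta .
\]
To such a function we associate the family
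\[
\ev F=(JF)(t,x,Z),
\]
where $J$ acts with $X$ as a parameter. For a piecewise function $B(t,x)$ we put $B^\sharp=\theta E_+B+(1-\theta)E_-B$.

\begin{defi}
The space $\cE^\beta$ consists of the families
\[
f=\sum_{0\le j<\beta}\delta^j\ev{F_j}+g,\qquad F_j\in\cP^{\beta-j},\quad g\in\cN^\beta .
\]
In particular $\cE^\beta=\cN^\beta$ if $\beta<0$. If $\beta>0$, the \emph{outer symbol} $f^\out\in C^\beta_\pw$ is equal to $(F_0)_\pm$ on $\cO_\pm(t)$. The \emph{inner symbol} $f^\inn$ is the restriction of $F_0$ to $x\in\Gamma_t$, $X\in\R$.
\end{defi}

The symbols depend only on $f$. Indeed they are the limits, as $\delta\to0$, of $f(t,\delta,x)$ for $x\notin\Gamma_t$, and of $f(t,\delta,x+\delta Xn/|n|^2)$ for $x\in\Gamma_t$. By the symbols of $f$ \emph{in} $\delta^k\cE^\beta$ we mean those of $\delta^{-k}f$. The chain rule reads
\begin{equation}\label{chain}
\nabla\ev F=\ev{\nabla_xF}+\delta^{-1}\ev{\partial_XF}\otimes Jn .
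\end{equation}

\subsection{Products and derivatives}

\begin{lem}\label{alg}
\begin{enumerate}[(a)]
\item We have $\cE^\beta\subset\cE^{\beta-1}$ and $\delta\cE^{\beta-1}\subset\cE^\beta$.
\item If $f\in\cE^r$, then $|\partial^\alpha f|\lesssim\delta^{-|\alpha|}$ and $\|fg\|_{-\kappa}\lesssim\|g\|_{-\kappa}$. Hence $\cE^r\cN^\beta\subset\cN^\beta$.
\item For $\beta>0$ the space $\cE^\beta$ is an algebra, and the symbols of a product are the products of the symbols.
\item If $0<\beta\le\sigma$ and $f\in\cE^\beta$, then $\delta\nabla f\in\cE^\beta$, with outer symbol $0$ and inner symbol $\partial_Xf^\inn\otimes n$.
\end{enumerate}
\end{lem}
\begin{proof}
For $F\in\cP^r$ we have $|\partial^\alpha\ev F|\lesssim\delta^{-|\alpha|}$. An integer $j>\beta$ satisfies $j>\beta+\kappa$, so Lemma \ref{negl}(b) gives
\begin{equation}\label{drop}
\delta^j\ev F\in\cN^\beta\qquad\text{if }j>\beta .
\end{equation}
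This proves (a).

For (b), elements of $\cN^r$ are bounded in $C^r$. The function $JF$ is bounded in $C^r$ for fixed $X$, and $|\ev{\partial_XF}\nabla Z|\lesssim\delta^{-1}\jb Z^{-1}\lesssim1/\varrho$. So Lemma \ref{mult} applies.

For (c), let $F,F'\in\cP^\beta$, and apply Lemma \ref{negl}(c) with $X$ as a parameter. We find
\[
JF\,JF'-J(FF')=\theta h_++(1-\theta)h_-+\tilde h,
\]
where $h_\pm\in\cN^\beta$, and $\tilde h$ satisfies the same bounds with rapid decrease in $X$. By (b) and Lemma \ref{negl}(b) it follows that $\ev F\ev{F'}-\ev{FF'}\in\cN^\beta$. Together with (b) and \eqref{drop}, this gives (c).

Finally (d) follows from \eqref{chain} and (c), since $Jn\in\cE^\sigma$. For the last coefficient $F\in\cP^r$, Lemma \ref{negl}(b),(c) shows that $\delta\ev{\nabla_xF}\in\cN^r$.
\end{proof}

\begin{lem}\label{van}
\begin{enumerate}[(a)]
\item If $F\in C^\beta$ vanishes on $\cO_+(t)$, then $\theta(Z)JF\in\cN^\beta$. The same holds with $\cO_-(t)$ and $1-\theta$.
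\item Let $l\in\{1,2\}$, $0<\beta\le\sigma$, and $F=\phi^lF'\in C^{\beta+l}$ with $F'\in C^\beta$. For $L\in\cS^r$ we have $JF\,\ev L-\delta^lJF'\,\ev{X^lL}\in\cN^{\beta+l}$.
\item Let $f\in\cE^\beta$, $0<\beta\le\sigma$. If $f^\out=0$, then $f\in\ev L+\delta\cE^{\beta-1}$ for some compactly supported $L\in\cS^\beta$. If also $f^\inn=0$, then $f\in\delta\cE^{\beta-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Taylor's formula gives $|F|\lesssim\operatorname{dist}(x,\cO_+(t))^\beta$. On the support of $\theta(Z)$, either $x\in\cO_+(t)$ or $\varrho\lesssim\delta$. There, the decay of the kernel gives $|\partial^\alpha JF|\lesssim\delta^{\beta-|\alpha|}\jb Z^{-1}$. Lemma \ref{negl}(b) applies.

(b) We have $|\phi|\lesssim\delta\jb Z$ and $\phi-J\phi=O(\delta^{\sigma+1})$. Hence
\begin{equation}\label{taylor}
JF-(J\phi)^lJF'=(JF-F)+\phi^l(F'-JF')+(\phi^l-(J\phi)^l)JF'=O(\delta^{\beta+l}\jb Z^l).
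\end{equation}
The left side is band-limited, and $J\phi=\delta Z$. Multiply by $\ev L$ and use Lemma \ref{negl}(b).

(c) If $f^\out=0$, then (a) shows that $f\in\ev{\tilde F_0}+\delta\cE^{\beta-1}$. We may cut off $\tilde F_0$ far from $\Gamma_t$, at the cost of an error $O(\delta^\infty)$. Suppose also that $\tilde F_0$ vanishes on $\Gamma_t$. If $\beta=r$, then $|J\tilde F_0|\lesssim\delta^r\jb Z^r\jb X^{-N}$ for all $N$, and similarly for the derivatives. So $\ev{\tilde F_0}\in\cN^r=\delta\cE^{r-1}$. If $\beta>1$, then $\tilde F_0=\phi L'$ with $L'\in\cS^{\beta-1}$, by Lemma \ref{div}. Using \eqref{taylor} with $X$ as a parameter, we get $\ev{\tilde F_0}\in\delta\ev{XL'}+\cN^\beta$.
\end{proof}

\begin{lem}\label{grad}
Let $B(t,x)$ be continuous in $x$ and locally bounded.
\begin{enumerate}[(a)]
\item If $\nabla B\in C^\beta_\pw$ and $0<\beta\le\sigma$, then $\nabla\ev{B^\sharp}\in\cE^\beta$, with outer symbol $\nabla B$.
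\item If $\nabla B\in C^{\sigma+1}_\pw$ is continuous in $x$, then $\nabla\ev{B^\sharp}-\ev{(\nabla B)^\sharp}\in\delta\cE^\sigma$. Its outer symbol is $0$, and its inner symbol is $X^2\theta'B''\otimes n$, where $B''=(E_+B-E_-B)/\phi^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The last term of \eqref{chain} is $\delta^{-1}\theta'(Z)J(E_+B-E_-B)\otimes Jn$. Apply Lemmas \ref{div} and \ref{van}(b) to it, with $l=1$ in case (a) and $l=2$ in case (b). In case (b) we also use that $\ev{\nabla_xB^\sharp}-\ev{(\nabla B)^\sharp}\in\cN^{\sigma+1}$, by Lemma \ref{van}(a).
\end{proof}

\subsection{The Leray projector}

\begin{lem}\label{leray}
Let $f\in\cE^\beta$ be a compactly supported vector field, with $\beta\le\sigma$. Then $Qf\in\cE^\beta$. If $\beta>0$, then $(Qf)^\out=Qf^\out$. If moreover $f^\out=0$, then $(Qf)^\inn=(f^\inn\cdot n)\,n/|n|^2$.
\end{lem}
\begin{proof}
For $\beta<0$ this is Lemma \ref{negl}(a). We argue by induction on $\beta$. Let $N=\Delta^{-1}f^\out$ and $B=\Lambda(N)+(\dive N)I$, so that $\dive B=f^\out$. By (F2) and Lemma \ref{grad}(a), the family $f-\dive\ev{B^\sharp}$ lies in $\cE^\beta$ and has zero outer symbol. It is therefore equal to $\ev L$ modulo $\delta\cE^{\beta-1}$, with $L\in\cS^\beta$ compactly supported. Set
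\[
B_1=\int_{-\infty}^X\frac{L\otimes n-n\otimes L+(L\cdot n)I}{\lambda}\,dX'\in\cP^\beta .
\]
On $\Gamma_t$ we have $(\partial_XB_1)n=L$. By Lemmas \ref{alg}(d) and \ref{van}(c),
\[
f'=f-\dive\big(\ev{B^\sharp}+\delta\ev{B_1}\big)\in\delta\cE^{\beta-1}.
\]
This field has compact support. The divergence of an antisymmetric matrix is divergence free, so
\[
Qf=\nabla\ev{(\dive N)^\sharp}+\delta\nabla\Big[\!\!\Big[\int_{-\infty}^X\frac{L\cdot n}\lambda\,dX'\Big]\!\!\Big]+Qf' .
\]
The first two terms belong to $\cE^\beta$, and $Qf'\in\delta\cE^{\beta-1}$ by induction. The symbols can be read off from this formula, since $N=0$ when $f^\out=0$.
\end{proof}

\section{Internal transition layer profiles}\label{sec4}

We look for an approximate solution of the form $v^a=Pm$, where $m$ is not divergence free but equals $v$ outside a ball. We define the residual
\[
R(m,q)=t\big(\partial_tm+m\cdot\nabla m-\Lambda(m)Qm\big)-\delta^2\Delta m+\nabla q .
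\]
We have $m\cdot\nabla m=\Lambda(m)m+\frac12\nabla|m|^2$ and $\Lambda(m)=\Lambda(v^a)$. Therefore $R$ differs from $t(\partial_tv^a+v^a\cdot\nabla v^a-\nu\Delta v^a)$ by a gradient. We shall have $q=tp$ outside a ball. There $v$ is harmonic and curl free, so $R$ has compact support. All the fields involved vanish at infinity, and hence
\begin{equation}\label{approx}
\partial_tv^a+P\dive(v^a\otimes v^a)-\nu\Delta v^a=t^{-1}PR .
\end{equation}
The goal of this section is to achieve $R\in\cN^{\sigma+1}$.

\subsection{The jump of the Euler solution}

We have $-\Delta p=\tr(\nabla v)^2\in C^\sigma_\pw$. Outside a ball the right side is smooth, and it is $O(|x|^{-4})$ with all its derivatives. By (F2), $\nabla p$ is continuous in $x$ and belongs to $C^{\sigma+1}_\pw$. Define $v_\pm\in C^{\sigma+1}$ by
\[
D_\pm v_\pm=-E_\pm\nabla p,\qquad v_\pm|_{t=0}=E_\pm v_0 .
\]
Then $v_\pm=v$ on $\cO_\pm(t)$ and outside a ball. We set $W=v_+-v_-$ and $w=W/\phi$. By Lemma \ref{div}, $w\in C^\sigma$, and $w$ has compact support.

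\begin{lem}\label{jump}
We have $D_+w\in C^\sigma$. On $\Gamma_t$,
\[
\nabla v_+-\nabla v_-=w\otimes n,\qquad w\cdot n=0,\qquad Dw+(\nabla v_-)w\in\R n .
\]
\end{lem}
\begin{proof}
The first identity follows from $W=\phi w$, and the second is its trace. Since $D_+\phi=0$,
\[
D_+w=-\frac{E_+\nabla p-E_-\nabla p}{\phi}-(\nabla v_-)\frac{b_+-b_-}{\phi}.
\]
This holds away from $\Gamma_t$, and hence everywhere by continuity with respect to the trajectory. Both quotients belong to $C^\sigma$. On $\Gamma_t$ the second quotient equals $w$. If $e$ denotes the first one, the jump of $\nabla^2p$ is $e\otimes n$. This matrix is symmetric, so $e\in\R n$.
\end{proof}

\subsection{The first profile}

We extend $a$ to $\R^d$ by averaging $\lambda$ along the trajectories of $b_+$, as in \eqref{defa}. Then $a\in C^\sigma$, $a\ge c>0$ and $tD_+a=\lambda-a$. Let
\[
H=\int_{-\infty}^XG(Y/\sqrt a)\,dY .
\]
As a function of $(a,X)$, this is the solution of the heat equation with datum $\max(X,0)$. It is homogeneous of degree one in $(\sqrt a,X)$. Thus
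\begin{equation}\label{H}
\tfrac12(H-X\partial_XH)=a\,\partial_X^2H,\qquad tD_+H=(\lambda-a)\,\partial_X^2H .
\end{equation}
We set
\[
M_0=\theta v_++(1-\theta)v_-,\qquad M_1=(H-X\theta)\,w,\qquad m_1=\ev{M_0}+\delta\ev{M_1}.
\]
Both $M_1$ and $tD_+M_1$ belong to $\cS^\sigma$, and $m_1=v$ outside a ball. We say that $m$ is \emph{admissible} if $m-m_1$ has compact support and belongs to $\delta^2\cE^{\sigma-1}$. For such an $m$ we write $\bD=t(\partial_t+m\cdot\nabla)$.

\begin{lem}\label{adm}
Let $m$ be admissible and $0<\beta\le\sigma$.
\begin{enumerate}[(a)]
\item We have $Qm\in\delta^2\cE^{\sigma-1}$. Also $\nabla m\in\cE^\sigma$, with outer symbol $\nabla v$ and inner symbol
\[
K=\nabla v_-+G(X/\sqrt a)\,w\otimes n .
\]
\item The families $\theta(Z)(m-Jb_+)$ and $(1-\theta(Z))(m-Jb_-)$ belong to $\delta\cE^\sigma$. Their outer symbols vanish, and their inner symbols are $\theta(H-X)w$ and $(1-\theta)Hw$.
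\item If $L\in\cS^\beta$, then $\ev L\,\bD Z\in\cE^\beta$, with outer symbol $0$ and inner symbol $-XL/2$.
\item Let $M\in\cP^\beta$, with $tD_\pm M_\pm\in C^\beta$ and $tD_+\tilde M\in\cS^\beta$. Then $\bD\ev M\in\cE^\beta$, with symbols $tDM^\out$ and $(tD-\frac12X\partial_X)M^\inn$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $A=\Delta^{-1}\Lambda(v)$. This matrix is antisymmetric and $\dive A=v$. The field $m_*=\dive\ev{A^\sharp}$ is divergence free and equals $v$ outside a ball. By (F2) and Lemmas \ref{grad}(b) and \ref{van}(a), $m_1-m_*\in\delta\cE^\sigma$, with outer symbol $0$ and inner symbol $M_1-X^2\theta'A''n$. This symbol is orthogonal to $n$, because $A''$ is antisymmetric. Lemmas \ref{leray} and \ref{van}(c) give $Qm_1=Q(m_1-m_*)\in\delta^2\cE^{\sigma-1}$. Lemma \ref{leray} also applies to $m-m_1$.

By \eqref{chain} and Lemma \ref{van}(b), $\nabla\ev{M_0}\in\cE^\sigma$, with outer symbol $\nabla v$ and inner symbol $\nabla v_-+(\theta+X\theta')w\otimes n$. The term $\delta\nabla\ev{M_1}$ adds $(\partial_XH-\theta-X\theta')w\otimes n$ to the inner symbol. Finally $\nabla(m-m_1)\in\delta\cE^{\sigma-1}$.

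(b) Modulo $\delta^2\cE^{\sigma-1}$ we have
\begin{align*}
m-Jb_+&=J(v_+-b_+)-(1-\theta(Z))JW+\delta\ev{M_1},\\
m-Jb_-&=J(v_--b_-)+\theta(Z)JW+\delta\ev{M_1}.
\end{align*}
The function $v_\pm-b_\pm$ vanishes on $\cO_\pm(t)$, and $\theta(1-\theta)$ has compact support in $X$. So (b) follows from Lemma \ref{van}(a),(b). The same formulas show that
\begin{equation}\label{drift}
\ev L(m-Jb_+)\in\delta\cE^\beta\quad\text{for }L\in\cS^\beta,\qquad|\partial^\alpha(m-Jb_+)|\lesssim\delta^{1-|\alpha|}\jb Z .
\end{equation}
The first family has outer symbol $0$ and inner symbol $L(H-X)w$.

(c) Lemma \ref{negl}(d), applied to $\phi$, gives
\[
\bD Z\in-\tfrac12Z+t\delta^{-1}(m-Jb_+)\cdot Jn+\cN^\sigma .
\]
We conclude by \eqref{drift} and $w\cdot n=0$.

(d) By the chain rule and Lemma \ref{negl}(d), modulo $\cN^\beta$,
\begin{align*}
\bD\ev M={}&\ev{\theta\,tD_+M_++(1-\theta)\,tD_-M_-+tD_+\tilde M}+\ev{\partial_XM}\,\bD Z\\
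&+t\theta(Z)(m-Jb_+)\cdot\nabla JM_++t(1-\theta(Z))(m-Jb_-)\cdot\nabla JM_-\\
&+t(m-Jb_+)\cdot\ev{\nabla_x\tilde M}.
\end{align*}
By (c), the first line has the stated symbols. The second line is in $\delta\cE^{\beta-1}$, by (b) and because $\delta\nabla JM_\pm\in\delta\cE^{\beta-1}$. So is the third line. For $\beta>1$ this follows from the first part of \eqref{drift}. For $\beta=r$ it follows from the second part and Lemma \ref{negl}(b), since $\ev{\nabla_x\tilde M}$ is $O(\delta^{r-1}\jb Z^{-N})$ for all $N$, with the corresponding bounds on derivatives.
\end{proof}

\begin{prop}\label{first}
There is a family $q$, equal to $tp$ outside a ball, such that $R(m_1,q)\in\delta^2\cE^{\sigma-1}$.
\end{prop}
\begin{proof}
Let $q_0=t\ev{p^\sharp}$. Far from the vorticity $p$ is smooth, and $Jp-p=O(\delta^\infty)$ with all derivatives. So we may modify $q_0$ by $O(\delta^\infty)$ to make it equal to $tp$ outside a ball. Take $m=m_1$. By Lemma \ref{negl}(d) with $\beta=\sigma+1$, modulo $\cN^{\sigma+1}$,
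\begin{align*}
\bD\ev{M_0}={}&-t\ev{(\nabla p)^\sharp}+\theta'(Z)JW\,\bD Z\\
&+t\theta(Z)(J\nabla v_+)(m-Jb_+)+t(1-\theta(Z))(J\nabla v_-)(m-Jb_-).
\end{align*}
The second term is the product of $\theta'(Z)JW$ and $\zeta(Z)\bD Z$, where $\zeta$ is a cut-off equal to $1$ on $[-1,1]$. We apply Lemmas \ref{van}(b), \ref{grad}(b) and \ref{adm}, and we use that $(\nabla v_+)w=(\nabla v_-)w$ on $\Gamma_t$. It follows that the three families below belong to $\delta\cE^\sigma$ and have zero outer symbol. Their inner symbols are, modulo $\R n$,
\begin{align*}
\bD\ev{M_0}+\nabla q_0:&\qquad t(H-X\theta)(\nabla v_-)w-\tfrac12X^2\theta'w,\\
\bD(\delta\ev{M_1}):&\qquad\big(\tfrac12+tD-\tfrac12X\partial_X\big)M_1,\\
-\delta^2\Delta m_1:&\qquad-|n|^2\,\partial_X^2H\,w .
\end{align*}
By \eqref{H}, the second symbol equals $t(H-X\theta)Dw+|n|^2\partial_X^2H\,w+\frac12X^2\theta'w$. The sum of the three is thus $t(H-X\theta)(Dw+(\nabla v_-)w)$, which lies in $\R n$ by Lemma \ref{jump}.

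Also $\Lambda(m_1)Qm_1\in\delta^2\cE^{\sigma-1}$. Hence $R(m_1,q_0)\in\delta\ev L+\delta^2\cE^{\sigma-1}$, where $L\in\cS^\sigma$ has compact support and is parallel to $n$ on $\Gamma_t$. We take
\[
q=q_0-\delta^2\Big[\!\!\Big[\int_{-\infty}^X\frac{L\cdot n}{\lambda}\,dX'\Big]\!\!\Big].
\]
Both symbols of $R(m_1,q)$ in $\delta\cE^\sigma$ now vanish, and Lemma \ref{van}(c) applies.
\end{proof}

\subsection{Higher order expansions}

\begin{prop}\label{higher}
There are compactly supported $M_k\in\cP^{\sigma+1-k}$, $2\le k\le s+1$, such that $m=\sum_{k=0}^{s+1}\delta^k\ev{M_k}$ satisfies $R(m,q)\in\cN^{\sigma+1}$.
\end{prop}
\begin{proof}
Let $2\le k\le s+1$ and $\beta=\sigma+1-k$. Suppose that $m$ is admissible and that $R(m,q)\in\delta^k\cE^\beta$, with symbols $f^\out$ and $f^\inn$. We shall cancel both symbols by adding a term $\delta^k\ev{M_k}$. By Lemma \ref{van}(c) the new residual lies in $\delta^{k+1}\cE^{\beta-1}$. The induction starts from Proposition \ref{first} and ends in $\delta^{s+2}\cE^{r-1}=\cN^{\sigma+1}$.

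Let $\mu=\delta^k\ev M$, with $M$ compactly supported and as in Lemma \ref{adm}(d). Then $m+\mu$ is admissible, and
\begin{align*}
R(m+\mu,q)-R(m,q)={}&t\big(\partial_t+(m+\mu)\cdot\nabla\big)\mu-\delta^2\Delta\mu\\
&+t\big((\nabla m)\mu-\Lambda(m)Q\mu\big)-t\Lambda(\mu)Q(m+\mu).
\end{align*}
The last term lies in $\delta^{k-1}\cE^\beta\cdot\delta^2\cE^{\sigma-1}\subset\delta^{k+1}\cE^\beta$. The other terms lie in $\delta^k\cE^\beta$, and Lemmas \ref{alg}, \ref{leray} and \ref{adm} give their symbols.

\medskip\noindent\emph{Regular part.} The outer symbol of the new residual vanishes if
\[
\big(tD+\tfrac k2\big)M^\out=g,\qquad g=-f^\out-t\big((\nabla v)M^\out-\Lambda(v)QM^\out\big).
\]
Along the Euler trajectories this equation is solved by
\begin{equation}\label{volt}
M^\out(t)=\int_0^1\tau^{k/2-1}g(\tau t)\,d\tau .
\end{equation}
Choose a ball whose image under $\mathcal X(t,\cdot)$ contains the supports of $f^\out(t)$ and $\Lambda(v)(t)$ for all $t$. Consider piecewise $C^\beta$ fields supported in this moving set. By (F2), the right side of \eqref{volt} is an affine map on them, whose linear part is bounded by $C\int_0^t\|M^\out(t')\|\,dt'$. So Picard iteration converges on $(0,T]$.

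We define $M_\pm\in C^\beta$ by formula \eqref{volt} along the trajectories of $b_\pm$, with $E_\pm g$ in place of $g$. Then $M_\pm=M^\out$ on $\cO_\pm(t)$, and $tD_\pm M_\pm\in C^\beta$. We add $\delta^k\ev{\theta M_++(1-\theta)M_-}$ to $m$. The residual is now $\delta^k\ev L$ modulo $\delta^{k+1}\cE^{\beta-1}$, with $L\in\cS^\beta$ compactly supported.

\medskip\noindent\emph{Layer part.} We now add $\delta^k\ev M$ with $M\in\cS^\beta$, which leaves the outer symbol equal to zero. The inner symbol vanishes if
\begin{equation}\label{layer}
\big(tD_++\tfrac k2-\tfrac12X\partial_X-\lambda\partial_X^2\big)M=g,\qquad g=-L-t\Big(K-(K-K^T)\frac{n\otimes n}{\lambda}\Big)M .
\end{equation}
We solve this equation for all $(x,X)\in\R^d\times\R$. The matrix in front of $M$ is bounded in $C^\sigma$, together with all its $X$-derivatives.

Use the label $y$ of the trajectories of $b_+$ as the space variable. Then $t^{k/2}M(t,y,z/\sqrt t)$ solves a heat equation in $(t,z)$ with diffusivity $\lambda(t,y)$. Duhamel's formula turns \eqref{layer} into
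\[
M(t,y,X)=\int_0^1\tau^{k/2-1}\int_\R\frac{e^{-(X-X')^2/4c}}{\sqrt{4\pi c}}\,g\Big(\tau t,y,\frac{X'}{\sqrt\tau}\Big)\,dX'\,d\tau,\qquad c=\int_\tau^1\lambda(\tau't,y)\,d\tau' .
\]
The quotient $c/(1-\tau)$ is bounded below, and bounded in $C^\sigma_y$. So the Gaussian has $C^\sigma_y$ norm at most $C(1-\tau)^{-1/2}e^{-(X-X')^2/C(1-\tau)}$.

Set $|g|_N=\max_{l\le N}\sup_X\jb X^N\|\partial_X^lg\|_{C^\beta_y}$. We put the $X$-derivatives on $g$ when $\tau\ge1/2$, and on the Gaussian when $\tau<1/2$. We also use $\jb X\le\jb{X-X'}\jb{X'/\sqrt\tau}$ and $k\ge2$. This bounds the norm $|\cdot|_N$ of the right side by
\[
C_N\int_0^1|g(\tau t)|_N\,d\tau\le C'_N\Big(\sup_{t'}|L(t')|_N+\int_0^t|M(t')|_N\,dt'\Big).
\]
Picard iteration therefore converges in each of these norms. The solution belongs to $\cS^\beta$ and has compact support, and \eqref{layer} shows that $tD_+M\in\cS^\beta$. The profile $M_k$ is the sum of the two corrections.
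\end{proof}

\section{Stability}\label{sec5}

Let $m$ be given by Proposition \ref{higher}, and let $v^a=Pm$. By \eqref{approx} and Lemmas \ref{negl}(a) and \ref{adm}(a),
\[
\partial_tv^a+P\dive(v^a\otimes v^a)-\nu\Delta v^a=f/t,\qquad f\in\cN^{\sigma+1},\qquad\nabla v^a\in\cE^\sigma .
\]
Moreover $v^a-v=O(\delta)$, so for fixed $\nu$ we have $v^a(t)\to v_0$ uniformly as $t\to0$.

By a solution of \eqref{NS} we mean a bounded mild solution. Such a solution exists locally, is unique, and can be continued as long as it stays bounded. It depends continuously on the datum in $L^\infty$. All its derivatives are bounded at positive times, and up to the initial time if those of the datum are bounded \cite{GIM,KNSS}.

\begin{prop}\label{stab}
If $\delta_0$ is small enough, then $v^\nu$ exists for $t\le T_\nu=\min(T,\delta_0^2/\nu)$, and $v^\nu-v^a\in\cN^{\sigma+1}$.
\end{prop}
\begin{proof}
Fix $\nu$ and $t_0\in(0,T_\nu)$. Let $\tilde v$ solve the Navier--Stokes equations with $\tilde v(t_0)=v^a(t_0)$, and let $u=\tilde v-v^a$. All the constants below are independent of $\nu$ and $t_0$. Since $Q(\tilde v\cdot\nabla u)=Q(u\cdot\nabla\tilde v)$,
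\begin{equation}\label{equ}
(\partial_t+\tilde v\cdot\nabla-\nu\Delta)u=g,\qquad g=-f/t+(Q-P)(u\cdot\nabla v^a)+Q(u\cdot\nabla u).
\end{equation}
For $l\ge1$ set
\[
\|u\|_{(l)}=\delta^{-\kappa}\|u\|_{-\kappa}+\delta^l\|\nabla^lu\|_\infty .
\]
By \eqref{interp}, this norm controls $\delta^i\|\nabla^iu\|_\infty$ for $0\le i\le l$. We work on the largest interval on which $\|u\|_{(1)}\le\delta$. There $\|\nabla u\|_\infty\le1$, and $\tilde v$ is uniformly Lipschitz.

\medskip\noindent\emph{Step 1: the source term.} We claim that
\begin{equation}\label{source}
\delta^{-\kappa}\|g\|_{-\kappa}+\delta^{l-1}\|\nabla^{l-1}g\|_\infty\le C_l\big(\delta^{\sigma+1}/t+\|u\|_{(l)}\big).
\end{equation}
The operators $\Delta_{-1}P\dive$ and $\Delta_{-1}Q\dive$ have integrable kernels. Both $\nabla v^a$ and $v^a$ are multipliers, by Lemmas \ref{alg}(b) and \ref{mult}. Therefore
\begin{align*}
\|(Q-P)(u\cdot\nabla v^a)\|_{-\kappa}&\lesssim\|u\cdot\nabla v^a\|_{-\kappa}+\|u\otimes v^a\|_{-\kappa}\lesssim\|u\|_{-\kappa},\\
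\|Q(u\cdot\nabla u)\|_{-\kappa}&\lesssim\|u\|_\infty\|u\|_{C^{1-\kappa}}\lesssim\delta^{\kappa-1}\|u\|_{(1)}^2\le\delta^\kappa\|u\|_{(1)} .
\end{align*}
For $j\ge0$ we use Leibniz's rule, the identity $Q(u\cdot\nabla u)=\nabla\Delta^{-1}\tr(\nabla u)^2$ and the Gagliardo--Nirenberg inequality:
\begin{align*}
2^{jl}\|\Delta_j(Q-P)(u\cdot\nabla v^a)\|_\infty&\lesssim\|\nabla^l(u\cdot\nabla v^a)\|_\infty\lesssim\delta^{-l}\|u\|_{(l)},\\
2^{jl}\|\Delta_jQ(u\cdot\nabla u)\|_\infty&\lesssim\|\nabla u\|_\infty\|\nabla^lu\|_\infty\le\delta^{-l}\|u\|_{(l)} .
\end{align*}
Now \eqref{source} follows from \eqref{interp}. In the same way,
\begin{equation}\label{comm}
\delta^{l-1}\|[\nabla^{l-1},\tilde v\cdot\nabla]u\|_\infty\lesssim\|u\|_{(l)} .
\end{equation}

\medskip\noindent\emph{Step 2: the propagator.} Let $h$ be a bounded solution of $(\partial_t+\tilde v\cdot\nabla-\nu\Delta)h=0$ for $t\ge\tau$. Then
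\begin{equation}\label{propag}
\|h(t)\|_{-\kappa}\lesssim\|h(\tau)\|_{-\kappa},\qquad\|\nabla h(t)\|_\infty\lesssim(\nu(t-\tau))^{-1/2}\|h(\tau)\|_\infty .
\end{equation}
Indeed, by the Feynman--Kac formula, $h(t)$ is an average of compositions of $h(\tau)$ with volume-preserving maps. The noise is additive, so these maps are bi-Lipschitz with constant $e^{C_0T}$, where $C_0=\sup|\nabla\tilde v|$. Such maps act boundedly on $W^{\kappa,1}$, and the first bound follows by duality. The second is Bernstein's estimate: the function $h^2+2\nu(t-\tau)e^{-2C_0(t-\tau)}|\nabla h|^2$ is a subsolution, and the maximum principle applies.

\medskip\noindent\emph{Step 3: the Lipschitz estimate.} Let $y_l=\delta^{-\sigma-1}\|u\|_{(l)}$. Duhamel's formula, \eqref{source} and \eqref{propag} give
\[
y_1(t)\lesssim\int_{t_0}^t\Big(\frac t{t-\tau}\Big)^{1/2}\Big(\frac\tau t\Big)^{(\sigma+1)/2}\Big(\frac1\tau+y_1(\tau)\Big)d\tau\lesssim1+\int_{t_0}^t\frac{y_1(\tau)}{\sqrt{t-\tau}}\,d\tau .
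\]
The singular Gronwall lemma yields $y_1\le C$. If $C\delta_0^\sigma\le1/2$, then $\|u\|_{(1)}\le\delta/2$. By continuity, $\tilde v$ exists and satisfies this bound on all of $[t_0,T_\nu]$.

\medskip\noindent\emph{Step 4: higher derivatives.} Suppose that $l\ge2$ and $y_{l-1}\le C_{l-1}$. Apply $\nabla^{l-1}$ to \eqref{equ}, and use Duhamel's formula from $t_1=\max(t_0,t/2)$. The initial term vanishes if $t_1=t_0$, and is controlled by $y_{l-1}(t/2)$ otherwise. With \eqref{source}--\eqref{propag} we get
\[
y_l(t)\lesssim1+\int_{t_1}^t\frac{y_l(\tau)}{\sqrt{t-\tau}}\,d\tau .
\]
Since $y_l$ is bounded for fixed $\nu$ and $t_0$, it follows that $y_l\le C_l$.

Finally let $t_0\to0$. The solutions $\tilde v(t_0+\cdot)$ are uniformly bounded, and their data converge uniformly to $v_0$. Hence $v^\nu$ exists up to $T_\nu$ and is their limit. The estimates pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
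By Proposition \ref{stab} and Lemma \ref{adm}(a), we have $v^\nu-\ev{M_0}\in\delta\cE^\sigma$. Also $\nabla v^\nu\in\cE^\sigma$, with the same symbols as $\nabla m$. Thus
\begin{equation}\label{concl}
\omega^\nu\in\cE^\sigma,\qquad(\omega^\nu)^\out=\omega^0,\qquad(\omega^\nu)^\inn=\omega_-+(\omega_+-\omega_-)G(X/\sqrt a).
\end{equation}

We first remove the mollifier. We have $Z-\phi/\delta=O(\delta^\sigma)$. Hence $\ev F=F(t,x,\phi/\delta)+O(\delta^\beta)$ for $F\in\cP^\beta$, $0<\beta\le\sigma$. Since $W=O(\delta)$ wherever $\theta(Z)\ne\theta(\phi/\delta)$, we also have
\[
\ev{M_0}=M_0(t,x,\phi/\delta)+O(\delta^{\sigma+1})=v+\delta\,wX(\theta(X)-\mathbf 1_{X>0})\big|_{X=\phi/\delta}+O(\delta^{\sigma+1}).
\]
This gives \eqref{expw} and \eqref{expv} with $\phi$ in place of $\phi^0$.

It remains to change the phase. On $\cO_\pm(t)$ the function $\phi^0$ agrees with the $C^{\sigma+1}$ function obtained by transporting $\phi_0$ along $b_\pm$. By Lemma \ref{div}, the ratio $c=\phi/\phi^0$ belongs to $C^\sigma_\pw$, and it is bounded below by a positive constant. On $\Gamma_t$, the two traces of $\nabla\phi^0$ solve the equations $Dn=-(\nabla v_\pm)^Tn$. Since $(\nabla v_+-\nabla v_-)^Tn=(w\cdot n)n=0$, they are both equal to $n$. So $c=1$ on $\Gamma_t$. Replacing each profile $U(t,x,X)$ by $U(t,x,cX)$ preserves its class and its values on $\Gamma_t$. This proves the theorem.
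\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Let $\gamma=\min(\sigma,1)$. By \eqref{expw}, $\omega^\nu=\omega^0+\tilde\Omega^0(t,x,\phi^0/\delta)+O(\delta^\gamma)$. We may assume that $h$ is small, since otherwise both layer terms are $O(\delta^\infty)$. Then $\phi^0(t,x)=|n(t,y)|h+O(|h|^{1+\gamma})$. Consequently
\[
\big|\tilde\Omega^0(t,x,\phi^0/\delta)-\tilde\Omega^0(t,y,|n(t,y)|h/\delta)\big|\lesssim\big(|h|^\gamma+|h|^{1+\gamma}/\delta\big)\jb{h/\delta}^{-2}\lesssim\delta^\gamma .
\]
We conclude by \eqref{erf}.
\end{proof}

\section{Optimality}\label{sec6}

We use the following observation. Suppose that, on a ball,
\begin{equation}\label{inverse}
\|h_\delta-h\|_\infty\lesssim\delta^\mu,\qquad\|\nabla^Nh_\delta\|_\infty\le C_N\delta^{-N}\quad\text{for all }N .
\end{equation}
Then $h$ is locally $C^\gamma$ for every $\gamma<\mu$. Indeed, interpolation gives $\|h_\delta-h_{\delta/2}\|_{C^\gamma}\lesssim\delta^{\mu(1-\gamma/N)-\gamma}$. For $N$ large, this is summable over dyadic values of $\delta$.

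\begin{proof}[Proof of Theorem \ref{converse}]
Let $l$ be the least integer larger than $\sigma'$, and let $e_i=(-1)^{i-1}\binom li$ for $1\le i\le l$. These numbers satisfy
\[
\sum_ie_i=1,\qquad\sum_ie_i\,i^j=0\quad(1\le j<l),\qquad\sum_i\frac{e_i}i=1+\frac12+\dots+\frac1l>0 .
\]
Set $F_\delta=\sum_ie_i\,\omega^{\nu_i}(t)$, where $\nu_i=(i\delta)^2/t$. By \eqref{concl}, $\|\nabla^NF_\delta\|_\infty\lesssim\delta^{-N}$. On any set where there is an expansion of order $\sigma'$, we have $F_\delta=c_0+O(\delta^{\sigma'})$.

In the first case $c_0=\omega^0(t)$, and \eqref{inverse} applies with $\mu=\sigma'$.

In the second case $c_0=(\omega_++\omega_-)/2$ on $\Gamma_t$, by \eqref{erf}. By assumption and by extension, $c_0$ agrees near $x_0$ with the trace of some $\bar\omega\in C^{\sigma'}(\R^d)$. Choose coordinates in which $n(t,x_0)$ points in the direction of increasing $x_d$. Near $x_0$ the interface is a graph $x_d=h(x')$. Let $e=(\omega_+-\omega_-)(t,x_0)$, and consider the scalar function
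\[
f_\delta=e\cdot(F_\delta-J\bar\omega).
\]
We have $\|\nabla^Nf_\delta\|_\infty\lesssim\delta^{-N}$, and $f_\delta=O(\delta^{\sigma'})$ on $\Gamma_t$ near $x_0$. By \eqref{concl} and Lemma \ref{alg}(d), on $\Gamma_t$,
\[
\delta\,\partial_df_\delta=\Big(\sum_i\frac{e_i}i\Big)\frac{G'(0)\,n_d}{\sqrt a}\;e\cdot(\omega_+-\omega_-)+O(\delta^r).
\]
Near $x_0$, and for small $\delta$, this is bounded below by a positive constant. By the bound on $\nabla^2f_\delta$, the same is true in a strip $|x_d-h(x')|\le c\delta$.

In this strip the zero set of $f_\delta$ is therefore a graph $x_d=h_\delta(x')$, with $|h_\delta-h|\lesssim\delta^{\sigma'+1}$. Implicit differentiation gives $\|\nabla^Nh_\delta\|_\infty\lesssim\delta^{1-N}$ for $N\ge1$. So \eqref{inverse} applies with $\mu=\sigma'+1$.
\end{proof}

\begin{rem}
The right side of \eqref{expw} cannot be replaced by $o((\nu t)^{\sigma/2})$ either. Take $d=2$ and $\omega_0=\mathbf 1_{|x|<1}+(1-|x|^2)_+^\sigma$. This vorticity is radial, so $\omega^\nu=e^{\nu t\Delta}\omega_0$. Fix $t>0$ and a point with $|x|=1$. By Theorem \ref{main}, applied to the disc, the first term contributes a polynomial in $\delta$ plus $O(\delta^{\sigma+1})$. By dominated convergence, the second contributes $(c+o(1))\delta^\sigma$ with $c>0$. Since $\sigma$ is not an integer, no polynomial in $\delta$ approximates the sum to within $o(\delta^\sigma)$.
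\end{rem}

\end{document}
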